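\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Rk}{\mathcal R_\kappa}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inverse random source problems in inhomogeneous media]{Inverse random source problems for acoustic and elastic waves in arbitrary smooth media}
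\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study acoustic and elastic waves radiated by a microlocally isotropic Gaussian source of any real order, in any dimension $d\geq2$. The medium is smooth and is homogeneous outside a bounded set. If it is nontrapping, the frequency average of the intensity of one realization converges almost surely to an integral of the micro-correlation strength along rays. In a general medium, this law holds in $L^1$ far from the source if and only if the trapped rays over the source have measure zero. Even then, the limit may fail to determine the strength. The fluctuations of the intensity, however, obey a ray-theoretic law in every medium. We deduce that, with no geometric hypothesis, the amplitude of one realization on any exterior open set almost surely determines the strength.
\end{abstract}

\maketitle

\section{Introduction}

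Seismic noise, turbulent jets and thermal emitters are naturally modeled as random sources. The associated inverse problem asks for the statistics of the source from the radiated wave. It is hardest when the experiment cannot be repeated, when the phase is not recorded, and when the wave crosses an inhomogeneous medium before it reaches the detector. This paper treats these three difficulties together.

Building on work for random potentials \cite{LPS,CHL}, Li, Helin and Li \cite{LHL} considered Gaussian sources whose covariance has principal symbol $\phi(x)|\xi|^{-m}$. For homogeneous acoustic and elastic media, $d=2,3$ and $m\in[d,d+\frac12)$, they proved that
\begin{equation}\label{AQ}
\A_Q(x):=\frac1{Q-1}\int_1^Q I(x,\kappa)\dd\kappa,\qquad I(x,\kappa):=\kappa^{m+3-d}|u(x,\kappa)|^2,
\end{equation}
converges almost surely to a multiple of $\phi*|\cdot|^{1-d}$, and that this limit determines $\phi$. They left inhomogeneous media as an open problem.

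Single-realization results have since been obtained for elastic waves with a zeroth order load \cite{LL}, Maxwell's equations \cite{LW}, Schr\"odinger equations \cite{LM} and the fractional Helmholtz equation \cite{LZ}. Far-field data with phase and $m\in(d-4,d]$ are treated in \cite{LLW}. In these works the principal part has constant coefficients, so that rays are straight. The results for inhomogeneous media in \cite{LiL,QXZ} use correlations with phase, averaged over the ensemble. The recent paper \cite{QXZ} allows a smooth nontrapping speed. The phaseless method of \cite{CLS} also uses ensemble averages, while \cite{HLOS} recovers a metric from one time-domain record of a known white noise model. We know of no earlier phaseless single-realization result for variable wave speeds.

In this paper the density, the acoustic tensor and the Lam\'e parameters are variable, $d\geq2$, and $m$ is any real number. We prove three results.
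\begin{enumerate}
\item In a nontrapping medium, $\A_Q$ converges almost surely and uniformly to the ray integral $T$ defined in \eqref{T}. Caustics are allowed (Theorem \ref{thmN}).
\item In any medium, the asymptotic $L^1$ distance between $\A_Q$ and $T$ on a distant shell is comparable to the power that the source puts into the trapped set. Thus the law of \cite{LHL} persists exactly when this power vanishes (Theorem \ref{thmG}).
\item In any medium, the amplitude $|u|$ of one realization, on any open set of exterior points and frequencies, almost surely determines $\phi$, and also $m$ if $\phi\not\equiv0$ (Theorem \ref{thmU}).
\end{enumerate}
The third result cannot be obtained from $T$ alone (Proposition \ref{example}). It rests on a limit law for the fluctuations of $I$, which is unaffected by trapping (Theorem \ref{thmS}).

Several ideas are borrowed. The finite-time treatment of a point source and the role of returning rays go back to Castella \cite{Ca} and Bony \cite{Bo}. Dyatlov and Guillarmou \cite{DG} proved frequency-averaged limits for plane waves when the trapped set is null. We use Kato's notion of smoothing \cite{Ka} and a version of the exterior resolvent estimates of Burq \cite{Bu} and Cardoso and Vodev \cite{CV}. The removal of a set of frequencies of finite measure is due to Lafontaine, Spence and Wunsch \cite{LSW}. Imaging by intensity correlations originates in \cite{HBT}, and the recovery of a function up to translation from its higher correlations in \cite{AK}.

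Section 2 fixes the model and the tools. Section 3 contains estimates for the direct problem. The averaged intensity is studied in Section 4 and the inverse problem in Section 5. Section 6 lists what remains open.

\section{Preliminaries}

We write $(\cdot,\cdot)$ for the $L^2$ inner product, $\langle\cdot,\cdot\rangle$ for the bilinear pairing, and $B_r=\{|x|<r\}$. The notation $\lesssim$ hides a constant. Acoustic and elastic waves are treated simultaneously.

\subsection{Inhomogeneous media}

Let $D\subset\R^d$ be open with $\overline D\subset B_R$. The wave $u$ is the outgoing solution of
\begin{equation}\label{eq}
-Lu+\kappa^2\rho u=f\quad\text{in }\R^d,
\end{equation}
in the sense of Sommerfeld or Kupradze. For acoustic waves $u$ is scalar and $Lu=-\nabla\cdot(A\nabla u)$. For elastic waves $u$ has $d$ components and $Lu=-\nabla(\lambda\nabla\cdot u)-\nabla\cdot(\mu(\nabla u+\nabla u^\top))$.

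\smallskip
{\bf Assumption A}: The coefficients are real and smooth, $\rho>0$, $A$ is symmetric and positive definite, $\mu>0$ and $\lambda+\mu>0$. Outside $D$ we have $\rho=1$, $A={\rm Id}$, and $\lambda,\mu$ are constants.
\smallskip

The operator $H=\rho^{-1/2}L\rho^{-1/2}$ is real and self-adjoint. Outside $D$ it equals a constant coefficient operator $H_0$. Its principal symbol is $2\sum_jp_j\pi_j$. In the acoustic case $2p_1=\rho^{-1}A\xi\cdot\xi$ and $\pi_1=1$. In the elastic case
\[
2p_1=\frac{\lambda+2\mu}\rho|\xi|^2,\quad\pi_1=\frac{\xi\xi^\top}{|\xi|^2},\qquad 2p_2=\frac\mu\rho|\xi|^2,\quad\pi_2={\rm Id}-\pi_1.
\]
Outside $D$ we have $2p_j=|\xi|^2/c_j^2$, and the wavenumbers are $c_j\kappa$. The Hamilton flow of $p_j$ is the geodesic flow of a complete metric $\mathfrak g_j$. It has unit speed on $\{p_j=\frac12\}$.

Fix $\delta_0>0$ so small that the sets $\Sigma_j=\{|p_j-\frac12|\leq3\delta_0\}$ are disjoint and avoid $\xi=0$. On $\Sigma=\bigcup_j\Sigma_j$ we drop the index and write $p$, $\pi$, and $\Phi^t$ for the flow.

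A point of $\Sigma$ \emph{escapes forward} or \emph{backward} if its ray is unbounded as $t\to+\infty$ or $t\to-\infty$, respectively. These are open conditions. The trapped set $K$ consists of the points of $\{p=\frac12\}$ which escape in neither direction. The medium is \emph{nontrapping} if $K=\emptyset$, and then all points escape in both directions. In every medium, the points which escape in exactly one direction form a null set \cite[Section 6.1]{DZ}.

\subsection{Semiclassical analysis}

We use the calculus of \cite{Z}. Put
\[
P=\tfrac12h^2H,\qquad\U(t)=e^{-\ii tP/h},\qquad E=\tfrac12(h\kappa)^2,\qquad J=[\tfrac12-\delta_0,\tfrac12+\delta_0].
\]
Fix $\psi\in C_0^\infty(\frac12-2\delta_0,\frac12+2\delta_0)$ with $0\leq\psi\leq1$ and $\psi=1$ near $J$. For a compactly supported scalar symbol $b$, let $\Op(b)$ be its anti-Wick quantization, multiplied on both sides by a cutoff equal to one near the projection of $\supp b$. Then $\Op(b)\geq0$ if $b\geq0$.

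A family is \emph{tempered} if it is supported in a fixed compact set and is $O(h^{-N})$ in $H^{-N}$ for some $N$. It is \emph{negligible} if it is $O(h^\infty)$ in all local Sobolev norms. Families may depend on further parameters, in which case bounds and wave front sets are understood uniformly. We need the following form of Egorov's theorem; see \cite{BG} for a general version.

\begin{lemma}\label{egorov}
Let $t$ be bounded and $b\in C_0^\infty(\Sigma)$. For $w,w'$ in the range of $\psi(P)$,
\[
(\Op(b)\U(t)w,\U(t)w')=(\Op(b\circ\Phi^t)w,w')+O(h)\|w\|\|w'\|.
\]
For tempered $v$, we have $\WF_h(\U(t)\psi(P)v)\subset\Phi^t(\WF_h(v)\cap\Sigma)$.
\end{lemma}

\begin{proof}
Let $b_t=b\circ\Phi^{-t}$. The operator $\partial_t\Op(b_t)+\frac\ii h[P,\Op(b_t)]$ has principal symbol $\{\sum_jp_j\pi_j,b_t\}-\{p,b_t\}$. Its compression by $\pi$ vanishes, because $\pi(\partial\pi_j)\pi=0$. Let $\tilde\psi$ be a slightly larger cutoff than $\psi$. It fixes $w$ and $w'$, and $\tilde\psi(P)$ has principal symbol $\tilde\psi(p)\pi$. Hence
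\[
\partial_t(\Op(b_t)\U(t)w,\U(t)w')=h(Q_t\U(t)w,\U(t)w'),
\]
where $Q_t$ is a bounded pseudo-differential operator microsupported in $\supp b_t$. This gives the first claim. The second follows by using $b^2$ in place of $b$ and gaining a factor $h^{1/2}$ at a time on shrinking supports.
\end{proof}

\subsection{Generalized Gaussian random functions}

\mbox{}

{\bf Assumption B}: The source $f$ is a real, centered, generalized Gaussian random function supported in $\overline D$. Its covariance is a classical pseudo-differential operator with principal symbol $\phi(x)|\xi|^{-m}{\rm Id}$, where $m\in\R$ and $0\leq\phi\in C_0^\infty(D)$.
\smallskip

Assumptions A and B are in force throughout. The covariance operator $\mathcal C$ of $\rho^{-1/2}f$ has the scalar principal symbol $a=\rho^{-1}\phi|\xi|^{-m}$. For $x\notin\overline D$ and $\theta\in\Sp$, let $F_j(x,\theta,t)=a(\Phi^t(x,c_j\theta))$ if $t>0$, and $F_j=0$ if $t\leq0$. Define
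\begin{equation}\label{T}
T(x)=\frac1{4(2\pi)^{d-1}}\sum_jc_j^d\tr\pi_j\int_{\Sp}\int_0^\infty F_j(x,\theta,t)\dd t\dd\theta,\qquad
\Theta=\int_Ka\tr\pi\dd\mathfrak m,
\end{equation}
where $\mathfrak m$ is the Liouville measure on $\{p=\frac12\}$. Thus $\Theta=0$ if and only if the part of $K$ over $\{\phi>0\}$ is null. In a homogeneous medium,
\[
T=\frac{\sum_jc_j^{d+1-m}\tr\pi_j}{4(2\pi)^{d-1}}\;\phi*|\cdot|^{1-d}.
\]
This is the limit in \cite{LHL}, although the numerical constants printed there are different.

For a centered Gaussian vector $X$ in a separable Hilbert space, let $\sigma(X)^2=\sup_{\|c\|=1}\E|(X,c)|^2$. If $X,X'$ are jointly Gaussian and centered, $M$ is a bounded operator and $\Psi$ is smooth with gradient of polynomial growth, then
\begin{equation}\label{gauss}
\Var\Re(MX,X')\lesssim\|M\|^2\sigma(X)^2\,\E\|X'\|^2,\qquad\Var\Psi(X)\lesssim\sigma(X)^2\,\E\|\nabla\Psi(X)\|^2.
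\end{equation}
These are consequences of Wick's formula and of the Gaussian Poincar\'e inequality. We also use that the $L^s$ norms, $s<\infty$, of quadratic polynomials in $X$ are equivalent, and that their laws are determined by their moments \cite{Bog,Ja}.

\section{The direct scattering problem}

\subsection{The outgoing resolvent}

By Rellich's lemma, unique continuation and the Fredholm alternative, the resolvent $\Rk=(H-\kappa^2-\ii0)^{-1}$ exists for all $\kappa>0$ and is analytic in $\kappa$. It equals its transpose and acts on compactly supported distributions. So \eqref{eq} is uniquely solvable for every $m$, with $u=-\rho^{-1/2}\Rk\rho^{-1/2}f$.

Outside $\overline D$, a solution of $(H-\kappa^2)w=0$ is a sum of its modes $w_j$, which satisfy $(\Delta+c_j^2\kappa^2)w_j=0$. In the elastic case $w_1=-(c_1\kappa)^{-2}\nabla\nabla\cdot w$.

\begin{lemma}\label{local}
Let $(H-\kappa^2)w=0$ in an open set $O$, where $\kappa\geq1$, and let $\chi\in C_0^\infty(O)$.

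{\rm(a)} For every real $s$, $\|\chi w\|_{H^s}\lesssim\kappa^s\|w\|_{L^2(O)}$.

{\rm(b)} If $O\cap D=\emptyset$, $b$ is bounded and continuous, and $\kappa-1/h$ is bounded, then
\[
\sup|b(-\ii h\nabla)(\chi w)|^2\lesssim\kappa^{d-1}\Big(\sum_j\int_{\Sp}|b(c_j\theta)|^2\dd\theta+o(1)\Big)\|w\|_{L^2(O)}^2
\]
as $\kappa\to\infty$, with an implied constant independent of $b$.
\end{lemma}

\begin{proof}
Part (a) follows from $H^Nw=\kappa^{2N}w$, elliptic regularity and interpolation. For (b), put $k=c_j\kappa$. The function $(\Delta+k^2)^N(\chi w_j)$ is obtained by applying to $w_j$ the $N$-fold commutator of $\Delta$ with $\chi$, which has order $N$. By (a), $\|(1+||\xi|-k|)^N\widehat{\chi w_j}\|\lesssim\|w\|_{L^2(O)}$. Now use Fourier inversion and the Cauchy--Schwarz inequality.
\end{proof}

Write $\mathcal I(E)=\int_0^{T_0}e^{\ii tE/h}\U(t)\dd t$.

\begin{lemma}\label{param}
Let $v$ be tempered, let all points of $\WF_h(v)\cap\Sigma$ escape forward, and let $R_2>R$. If $T_0$ is large enough, then for $E\in J$,
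\begin{equation}\label{rep}
\Rk v=\frac{\ii h}2\mathcal I(E)\psi(P)v+\frac{h^2}2\frac{1-\psi(P)}{P-E}v+\Rk r+r'\quad\text{in }B_{R_2},
\end{equation}
where $r,r'$ are negligible and $\supp r\subset B_R$. The second term is negligible away from $\supp v$.
\end{lemma}

\begin{proof}
The last claim is pseudolocality. Let $w$ be the sum of the first two terms. Then $(H-\kappa^2)w=v-e^{\ii T_0E/h}\U(T_0)\psi(P)v$. Choose $T_0$ so that $\Phi^{T_0}$ maps $\WF_h(v)\cap\Sigma$ into
\[
\{(y,\eta):|y|>R_2+1,\ y\cdot\eta>0\}.
\]
Let $\chi_2\in C_0^\infty$ equal one on a large ball containing $B_{R_2}$, $\supp v$, and the rays up to time $T_0$. By Lemma \ref{egorov}, $(H-\kappa^2)\chi_2w=v-v'$, where $v'$ is tempered and has its wave front set in a compact part of the displayed set.

Away from the diagonal, the kernel of the resolvent $\Rk^0$ of $H_0$ is a sum of symbols times $e^{\ii c_j\kappa|x-y|}$. For $x\in B_{R_2}$, the phase in $\Rk^0v'(x)$ is stationary only if $\eta$ is a positive multiple of $x-y$, which forces $y\cdot\eta<0$. So $\Rk^0v'$ is negligible in $B_{R_2}$. Take $\chi_0\in C_0^\infty(B_R)$ equal to one near $\overline D$. Then $\chi_2w+(1-\chi_0)\Rk^0v'$ is the outgoing solution with source $v-r$, where $r=\chi_0v'+[H_0,\chi_0]\Rk^0v'$.
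\end{proof}

The next lemma compares the distant field with the radiated power in any medium. Its proof follows the strategy of \cite{Bu}.

\begin{lemma}\label{flux}
There is $R_1\geq4R$, depending only on the medium and $R$, with the following property. For every shell $V=\{r_1<|x|<r_2\}$ with $r_1>R_1$, all $g\in L^2(B_{2R})$ and all large $\kappa$,
\[
\Im(\Rk g,g)\lesssim\kappa\|\Rk g\|_{L^2(V)}^2\lesssim\Im(\Rk g,g)+e^{-\kappa}\|g\|^2.
\]
\end{lemma}

\begin{proof}
Let $w=\Rk g$. If $\chi\in C_0^\infty(B_{r_2})$ equals one near $\overline{B_{r_1}}$, then $2\ii\Im(w,g)=([H,\chi]w,w)$. With Lemma \ref{local}(a), this proves the first inequality. Green's formula also shows that $\Im(w,g)$ is comparable to $\kappa\mathcal N^2$, where $\mathcal N$ is the $L^2(\Sp)$ norm of the far-field patterns of the modes.

Expand the Cartesian components of $w_j$ in spherical harmonics, and put $k=c_j\kappa$. The $L^2(\partial B_r)$ norm of the term of degree $l$ equals the norm of its far-field pattern times
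\[
y_\nu(r)=(\pi kr/2)^{1/2}|H_\nu^{(1)}(kr)|,\qquad\nu=l+d/2-1.
\]
By \cite[Section 13.74]{W}, $y_\nu\leq2$ if $\nu\leq kr/2$, and $y_\nu$ is nonincreasing if $\nu\geq\frac12$. Let $M$ be large and $r\geq4R$. For $\nu\leq M\kappa$, the three-term recurrence gives $y_\nu(r)\lesssim e^{C_M\kappa}$. For $\nu>M\kappa$, Bessel's equation gives
\[
y_\nu''\geq\big((\nu^2-\tfrac14)r^{-2}-k^2\big)y_\nu\geq(M\kappa/8R)^2y_\nu\quad\text{on }[3R,4R],
\]
so that $y_\nu(r)\leq2e^{-M\kappa/8}y_\nu(3R)$. Therefore
\begin{equation}\label{nearfar}
\|w\|_{L^2(\partial B_r)}\lesssim e^{C_M\kappa}\mathcal N+\kappa e^{-M\kappa/8}\|w\|_{L^2(B_{4R})},\qquad r\geq4R.
\end{equation}
The factor $e^{C_M\kappa}$ may be omitted when $r\geq2M/\min_jc_j$.

Next we claim that, for $v\in H^2$ supported in a fixed ball and $\kappa$ large,
\begin{equation}\label{carl}
\|v\|\leq e^{C_0\kappa}\|(H-\kappa^2)v\|.
\end{equation}
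In the scalar case this follows from the Carleman estimate \cite[Section 7.2]{Z}
\[
\kappa^{3/2}\|e^{\kappa\varphi}v\|+\kappa^{1/2}\|e^{\kappa\varphi}\nabla v\|\lesssim\|e^{\kappa\varphi}(H-\kappa^2)v\|,
\]
with $\varphi=e^{s(x_1+C)}$ and $s,C$ large. In the elastic case we use the reduction of \cite{EINT}. The field $\rho^{-1/2}v$, its divergence and its curl satisfy a system with diagonal part $-\rho^{-1}\mu\Delta-\kappa^2$ or $-\rho^{-1}(\lambda+2\mu)\Delta-\kappa^2$. The coupling is of first order and independent of $\kappa$, so the scalar estimates absorb it. This proves \eqref{carl} with the $H^1$ norm on the right.

To remove the derivative, put $g'=(H-\kappa^2)v$ and $v_1=\chi(H+\ii)^{-1}g'$, where $\chi$ is a cutoff equal to one on the ball. Then $\|(H-\kappa^2)(v-v_1)\|_{H^1}\lesssim\kappa^2\|g'\|$, and we apply the $H^1$ version to $v-v_1$ in a larger ball.

Apply \eqref{carl} to $\chi w$, where $\chi\in C_0^\infty(B_{6R})$ equals one on $B_{5R}$. Estimate the commutator by Lemma \ref{local}(a) and \eqref{nearfar}, with $M>8C_0+8$. After absorption,
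\[
\|w\|_{L^2(B_{4R})}\leq e^{C\kappa}(\|g\|+\mathcal N).
\]
Since $\mathcal N^2\lesssim\|g\|\|w\|_{L^2(B_{4R})}$, we obtain $\|w\|_{L^2(B_{4R})}\leq e^{C_1\kappa}\|g\|$. Finally, use \eqref{nearfar} with a new $M>8C_1+16$, and set $R_1=\max(4R,2M/\min_jc_j)$.
\end{proof}

The following is a weak form of the main result of \cite{LSW}. We include a proof that covers systems.

\begin{lemma}\label{most}
If $N$ is large, the set $\Xi$ of $\kappa\geq1$ such that $\|\Rk r\|_{L^2(B_{2R})}\leq\kappa^N\|r\|_{H^N}$ for all $r\in C_0^\infty(B_R)$ has a complement of finite measure in $[1,\infty)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff equal to one on $B_{3R}$, and let $e_\alpha$ be the trigonometric basis of a cube containing $\supp\chi$. As a function of $\kappa^2$, $(\Rk\chi e_\alpha,\chi e_{\alpha'})$ is the boundary value of the Cauchy transform of a measure of bounded mass. By the weak $(1,1)$ inequality, its modulus exceeds $s$ only on a set of measure $O(1/s)$.

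Take $s=(1+|\alpha|)^{d+1}(1+|\alpha'|)^{d+1}$ and sum over $\alpha,\alpha'$. Outside a set of finite measure, $\chi\Rk\chi$ is then uniformly bounded from $H^{N'}$ to $H^{-N'}$ for some $N'$. Elliptic regularity completes the proof.
\end{proof}

\subsection{The random wave field}

We consider two choices of a bounded open measurement set $U$ and a neighborhood $D'$ of $\overline D$.

\smallskip
{\bf Case N}: The medium is nontrapping, $\dist(U,D)>0$, $D'\subset B_R$, and $\dist(U,D')>0$.

{\bf Case G}: The medium is arbitrary, $\overline U\subset\{|x|>R_1\}$, and $D'=B_R$.
\smallskip

Both conditions survive a slight enlargement of $U$. Let $e$ run over the coordinate vectors, with $e=1$ in the acoustic case, and put
\[
G_e=\Rk(e\delta_x),\qquad W(x,\kappa)=\kappa^{3-d}\sum_e\|G_e\|_{L^2(D')}^2.
\]

\begin{lemma}\label{kato}
In both cases, for $Q\geq1$ and $g\in L^2(B_{2R})$,
\begin{equation}\label{smooth}
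\int_Q^{2Q}\kappa^2\|\Rk g\|_{L^2(U)}^2\dd\kappa\lesssim\|g\|^2.
\end{equation}
In Case N, $\|\Rk g\|_{L^2(B_{R_2})}\lesssim\kappa^{-1}\|g\|$ for each $R_2$. In Case G, $\int_Q^{2Q}\int_UW\dd x\dd\kappa\lesssim Q$.
\end{lemma}

\begin{proof}
Bounded frequencies are handled by continuity. In Case N, apply Lemma \ref{param} to the family of all unit vectors $g$. The term $\Rk r$ can be absorbed, which gives the resolvent bound. Then \eqref{smooth} follows from \eqref{rep} and Plancherel's theorem in $t$. In Case G, \eqref{smooth} follows from Lemma \ref{flux} and Stone's formula.

For the last claim, let $\chi\in C_0^\infty(B_{2R})$ equal one near $\overline{B_R}$, and let $\mathcal S=\chi(1-Q^{-2}\Delta)^{-d}$. Interior regularity gives $\|G_e\|_{L^2(B_R)}\lesssim\|\mathcal S^\top G_e\|$ for $\kappa\leq2Q$. By reciprocity,
\[
\int_UW\dd x\lesssim\kappa^{3-d}\|1_U\Rk\mathcal S\|_{\rm HS}^2.
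\]
Now use \eqref{smooth} and $\|\mathcal S\|_{\rm HS}^2\lesssim Q^d$.
\end{proof}

If $v$ is compactly supported outside $\overline D$, then $\langle u,v\rangle=-\langle\rho^{-1/2}f,\Rk v\rangle$. In particular, $\E|u(x,\kappa)|^2=\sum_e(\mathcal CG_e,G_e)$. Fix $\chi\in C_0^\infty(D')$ equal to one near $\overline D$. For $\varphi\in C_0(D)$, define
\[
M_\varphi(x,\kappa)=\kappa^{m+3-d}\,\Re\sum_e\big(\rho^{-1}\varphi(1-\Delta)^{-m/2}\chi G_e,G_e\big).
\]
This function is linear in $\varphi$ and does not involve the source. Since $\mathcal C-\rho^{-1}\phi(1-\Delta)^{-m/2}\chi$ has order $-m-1$, Lemma \ref{local}(a) gives
\begin{equation}\label{mean}
|M_\varphi|\lesssim\|\varphi\|_\infty W,\qquad|\E I-M_\phi|\lesssim W/\kappa.
\end{equation}

Let $w,w'$ solve homogeneous equations in $D'$ with energies in $J$. They are microlocalized in $\{p\in J\}$, where $h^{-m}\mathcal C$ is a semiclassical operator with principal symbol $a$. Hence
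\begin{equation}\label{cov}
h^{-m}(\mathcal Cw,w')=(\Op(q)w,w')+O(h)\|w\|_{L^2(D')}\|w'\|_{L^2(D')},\qquad q:=a\,\psi(p).
\end{equation}

\begin{lemma}\label{opnorm}
Let $\kappa$ range over a subset of $[Q/2,4Q]$, and let $v_\kappa$ be distributions compactly supported outside $\overline{D'}$. Suppose that $\int|\langle\Rk g,v_\kappa\rangle|^2\dd\kappa\leq\epsilon^2\|g\|^2$ for all $g\in L^2(D')$. Then the Gaussian vector $\kappa\mapsto\kappa^{m/2}\langle u(\cdot,\kappa),v_\kappa\rangle$ in $L^2({\rm d}\kappa)$ has $\sigma\lesssim\epsilon$.
\end{lemma}

\begin{proof}
Let $w[c]=\int c(\kappa)\Rk v_\kappa\dd\kappa$. By duality, $\|w[c]\|_{L^2(D')}\leq\epsilon\|c\|$. In $D'$ we have $H^Nw[c]=w[\kappa^{2N}c]$ and $w[c]=H^Nw[\kappa^{-2N}c]$. As in Lemma \ref{local}(a), it follows that $\|\chi w[c]\|_{H^s}\lesssim\epsilon Q^s\|c\|$ for all real $s$. Take $s=-m/2$ and use that $\mathcal C$ has order $-m$.
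\end{proof}

Put $X=\kappa^{(m+3-d)/2}u$, so that $I=|X|^2$. Lemma \ref{local}(b) with $b=1$, together with \eqref{smooth} and Lemma \ref{opnorm}, shows that
\begin{equation}\label{sigma}
\sigma\big(\kappa\mapsto X(x(\kappa),\kappa)\big)\lesssim1\quad\text{in }L^2(Q,2Q),
\end{equation}
uniformly over continuous paths $x(\kappa)\in U$. Summing over dyadic blocks and using \eqref{gauss}, we obtain
\begin{equation}\label{var}
\Var\A_Q(x)\lesssim Q^{-1}\log Q\;\E\A_Q(x),\qquad x\in U,\quad Q\geq2.
\end{equation}

\section{The averaged intensity}

Let $\delta<\delta_0$, and let $\beta\in C_0^\infty(\frac12-\delta,\frac12+\delta)$ be real with $\int\beta^2=1$. Write $\langle Y\rangle_h=\int\beta(E)^2Y(x,\sqrt{2E}/h)\dd E$. For real $b\in C_0^\infty(\Sigma)$ supported over $D'$, define
\begin{align*}
\B_h[b](x)&=h^{d-3}\sum_e\int\beta(E)^2(\Op(b)G_e,G_e)\dd E,\\
\mathcal T[b](x)&=\frac1{4(2\pi)^{d-1}}\int_0^\infty\int_{\R^d}\beta(p)^2\,b(\Phi^t(x,\xi))\tr\pi\dd\xi\dd t.
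\end{align*}
By \eqref{cov} and homogeneity,
\begin{equation}\label{window}
\langle\E I\rangle_h=(1+O(\delta))\big(\B_h[q]+O(h)\langle W\rangle_h\big),\qquad\mathcal T[q]=(1+O(\delta))T.
\end{equation}
Moreover, for $Y\geq0$, Fubini's theorem gives
\begin{equation}\label{sandwich}
(1-C\delta)\int_3^{(1-C\delta)Q}Y\dd\kappa\leq\int_2^Q\langle Y\rangle_{1/s}\dd s\leq(1+C\delta)\int_1^{(1+C\delta)Q}Y\dd\kappa.
\end{equation}

\begin{lemma}\label{ray}
If all points of $\supp b$ escape backward, then $\B_h[b]\to\mathcal T[b]$ as $h\to0$. The convergence is uniform on $U$ in Case N, and holds in $L^1(U)$ in Case G.
\end{lemma}

\begin{proof}
In Case N the function $W$ is polynomially bounded, and in Case G $\langle W\rangle_h$ is bounded in $L^1(U)$. So errors of size $O(h)\langle W\rangle_h$ are harmless in Case G, and errors of size $O(h^\infty)\langle W\rangle_h$ are harmless in both cases.

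The transpose $\Op(b)^\top$ has symbol $b(x,-\xi)$, whose support escapes forward. Apply Lemma \ref{param} to $v=\Op(b)^\top g$ with $\|g\|=1$, evaluate at $x$, and transpose. In $L^2$ this gives
\[
\Op(b)G_e=\frac{\ii h}2\Op(b)\mathcal I(E)\psi(P)e\delta_x+O(h^\infty)\big(1+\|G_e\|_{L^2(B_R)}\big).
\]
In Case N, Lemma \ref{kato} shows that the remainder is $O(h^\infty)$; if $x\in B_R$, it is read as the pairing $\langle r,G_e\rangle$ with negligible $r$.

Since $\|(P-E)\mathcal I(E)\|\leq2h$, we have $\|(\beta(E)-\beta(P))\mathcal I(E)\|\lesssim h/(1+|E|)$ for all real $E$. Also $\|\psi(P)e\delta_x\|\lesssim h^{-d/2}$. Plancherel's theorem therefore yields, up to errors which tend to zero in the stated sense,
\[
h^{d-3}\sum_e\int\beta(E)^2\|\Op(b)G_e\|^2\dd E=\frac{2\pi h^d}4\sum_e\int_0^{T_0}\|\Op(b)\U(t)\beta(P)e\delta_x\|^2\dd t.
\]
By Lemma \ref{egorov}, the right side tends to $\mathcal T[b^2]$ uniformly in $x$.

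In Case N, choose $b=1$ near the part of $\{p\in J\}$ over $\overline{D'}$, working with a slightly larger $D'$. By microlocal ellipticity, this shows that $\langle W\rangle_h$ is uniformly bounded. Hence in both cases we may replace $\Op(b)^2$ by $\Op(b^2)$. A general $b$ is a difference of two such squares, namely $b=\frac14(b+b_1)^2-\frac14(b-b_1)^2$ with $b_1=1$ on $\supp b$.
\end{proof}

\subsection{The nontrapping case}

\begin{theorem}\label{thmN}
Let the medium be nontrapping, and let $U$ be bounded with $\dist(U,D)>0$. Then, almost surely, $\A_Q\to T$ uniformly on $U$ as $Q\to\infty$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{ray} to $q$, use \eqref{window} and \eqref{sandwich}, and let $\delta\to0$. This shows that $\E\A_Q\to T$ uniformly on a neighborhood of $\overline U$.

Let $Y_Q=\A_Q-\E\A_Q$. By \eqref{var} and the equivalence of moments, $\E|Y_Q(x)|^s\leq C_sQ^{-s/3}$ for every $s$. The polynomial resolvent bound gives $\E|\nabla Y_Q(x)|^s\leq C_sQ^{Ns}$, with $N$ independent of $s$. The Sobolev inequality on balls of radius $Q^{-N-1}$ then gives
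\[
\E\sup_U|Y_Q|^s\lesssim Q^{(N+1)d-s/3},\qquad s>d.
\]
For large $s$ this is summable over integers $Q$. The Borel--Cantelli lemma and the monotonicity of $(Q-1)\A_Q$ finish the proof.
\end{proof}

\subsection{The trapping case}

\begin{theorem}\label{thmG}
Let the medium be arbitrary and let $V=\{r_1<|x|<r_2\}$ with $r_1>R_1$. Then $T\in L^1(V)$. There are $c_V,C_V>0$, independent of the source, such that almost surely $\|(T-\A_Q)_+\|_{L^1(V)}\to0$ and
\[
c_V\Theta\leq\liminf_{Q\to\infty}\|\A_Q-T\|_{L^1(V)}\leq\limsup_{Q\to\infty}\|\A_Q-T\|_{L^1(V)}\leq C_V\Theta.
\]
In particular, $\A_Q\to T$ in $L^1(V)$ if and only if $\Theta=0$.
\end{theorem}

\begin{proof}
Let $b\geq0$. By reciprocity,
\[
\int_V\B_h[b]\dd x=h^{d-3}\int\beta(E)^2\big\|1_V\Rk(\Op(b)^\top)^{1/2}\big\|_{\rm HS}^2\dd E.
\]
Stone's formula reads $\int\beta(E)^2\Im(\Rk g,g)\dd E=\frac\pi2h^2\|\beta(P)g\|^2$. So Lemma \ref{flux} shows that, up to $o(1)$, the last display is comparable to
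\begin{equation}\label{trace}
h^d\tr\big(\beta(P)^2\Op(b)^\top\big)\longrightarrow(2\pi)^{-d}\int\beta(p)^2\,b\tr\pi\dd x\dd\xi.
\end{equation}
The constants do not depend on $b$ or $\beta$.

Choose cutoffs $0\leq\zeta\leq1$ which are supported in the open set of backward escaping points and increase to its indicator function. Write $\B_h[q]=\B_h[\zeta q]+\B_h[(1-\zeta)q]$.

By Lemma \ref{ray}, the first term tends to $\mathcal T[\zeta q]$ in $L^1(V)$. A ray from $x\in V$ which meets $D$ points inward at $x$, and so it escapes backward. Hence $\mathcal T[\zeta q]\uparrow\mathcal T[q]$. Since $\int_V\B_h[q]$ is bounded, $T\in L^1(V)$.

The second term is nonnegative. For $b=(1-\zeta)q$, the integral in \eqref{trace} decreases to $(1+O(\delta))\Theta$, because the points escaping in exactly one direction are null.

Now use \eqref{window} and \eqref{sandwich}, and let $\delta\to0$. We find that $Y_Q=\E\A_Q$ satisfies
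\begin{equation}\label{onesided}
\|(T-Y_Q)_+\|_{L^1(V)}\to0,\qquad c_V\Theta\leq\liminf\int_V(Y_Q-T)\leq\limsup\int_V(Y_Q-T)\leq C_V\Theta.
\end{equation}
By \eqref{var}, $\A_Q-\E\A_Q\to0$ in $L^2(V)$ almost surely along $Q=n^2$. By the monotonicity of $(Q-1)\A_Q$, \eqref{onesided} holds almost surely for $Y_Q=\A_Q$ as well. This is equivalent to the claim.
\end{proof}

Both alternatives occur. Let $r=|x|$, and let $s(r)>0$ be smooth on $(0,\infty)$ with $s(r)=r$ near $0$ and for $r\geq3$. Put $c=r/s$, $\rho=1$ and $D=B_4$. Take $A=c^2{\rm Id}$, or take $\lambda$ and $\mu$ to be constant multiples of $c^2$. The rays are the geodesics of
\[
{\rm d}y^2+s^2{\rm d}\theta^2,\qquad{\rm d}y={\rm d}r/c.
\]
Suppose that $s$ has a strict local maximum at $r_0$. Conservation of angular momentum then traps an open set of rays near each point of $\partial B_{r_0}$. So $\Theta>0$ unless $\phi$ vanishes on that sphere.

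The next example uses a flat cylinder, a familiar obstruction to the injectivity of ray transforms.

\begin{proposition}\label{example}
There are acoustic and elastic media with $\mathfrak m(K)=0$ in which two different strengths give the same $T$ on all of $\R^d\setminus\overline D$.
\end{proposition}

\begin{proof}
Take $s=\frac32$ on $[1,2]$ and $s'>0$ elsewhere. Along geodesics $y$ is a convex function of time, so it is constant on trapped rays. Thus $K$ is null.

A ray from outside which enters $\{1<r<2\}$ crosses this region twice, at constant nonzero speed $|\dot y|$. On the ray, $a$ is a constant multiple of $\phi c^m$. For radial $\phi$ supported in the region, $T$ therefore depends only on $\int\phi(r)r^{m-1}\dd r$. Finally, each $\phi$ with a smooth square root is the strength of $\sqrt\phi\,(1-\Delta)^{-m/4}$ applied to white noise.
\end{proof}

\section{The inverse scattering problem}

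From now on the medium is arbitrary, and $U$ is a ball with $\overline U\subset\{|x|>R_1\}$. Write $[Y]_Q=Q^{-1}\int_Q^{2Q}\int_UY\dd x\dd\kappa$.

\subsection{Fluctuations of the intensity}

For $x$ with $T(x)<\infty$, let $Z_x$ be the centered, stationary, circular complex Gaussian field on $\R^d\times\R$ with covariance
\begin{equation}\label{Gamma}
\Gamma_x(z,\tau)=\frac1{4(2\pi)^{d-1}}\sum_jc_j^d\int_{\Sp}\int_0^\infty e^{\ii(\tau t-c_j\theta\cdot z)}F_j(x,\theta,t)\pi_j(\theta)\dd t\dd\theta.
\end{equation}
A \emph{test} is a finite list of points $z_i\in\R^d$ and real, continuous, compactly supported functions $\eta_i$ on $\R$. Given a test, put
\[
\cL^0Y(x,\kappa)=\sum_i\int\eta_i(\tau)Y(x+z_i/\kappa,\kappa+\tau)\dd\tau,\qquad\cL Y=\cL^0(1_\Xi Y),
\]
where $\Xi$ is the set of frequencies from Lemma \ref{most}. Put also
\[
Y_x=\sum_i\int\eta_i(\tau)|Z_x(z_i,\tau)|^2\dd\tau,\qquad\Lambda_\cL(x)=\E e^{\ii(Y_x-\E Y_x)}.
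\]

Call $\theta$ \emph{regular at} $x$ if, for each $j$, the ray from $(x,c_j\theta)$ escapes forward and never returns to $x$. This is an open condition on $\theta$.

\begin{lemma}\label{regular}
For almost every $x\in U$, almost every direction is regular at $x$.
\end{lemma}

\begin{proof}
Since $K$ does not lie over $U$, almost every $(x,\theta)$ escapes forward. A ray which misses $B_R$ does not return. A ray which meets $B_R$ and escapes consists, outside $\overline{B_R}$, of an incoming and an outgoing half-line.

Suppose that these half-lines share two points. Then they are collinear and are traversed in opposite directions. By uniqueness of geodesics, the ray satisfies $\gamma(t_1-t)=\gamma(t)$ for some $t_1$. This gives $\dot\gamma(t_1/2)=0$, which is impossible. So each incoming half-line contains at most one point to which its ray returns. Fubini's theorem on the space of lines gives the claim.
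\end{proof}

Fix $x\in U$ and set $h=1/\kappa$. Let $\chi\in C_0^\infty(\{|y|>R_1\})$ equal one near $\overline U$. Let $b\in C_0^\infty(\R^d\setminus0)$ satisfy $0\leq b\leq1$ and be supported in the cone of regular directions at $x$. Define a filtered field $X^b$ by
\[
e\cdot X^b(z,\tau)=(\kappa+\tau)^{(m+3-d)/2}\langle u(\cdot,\kappa+\tau),v\rangle,\qquad v=\chi\,b(-\ii h\nabla)(e\delta_{x+hz}).
\]
Let $\Gamma_x^b$ be given by \eqref{Gamma} with $b(c_j\theta)^2F_j$ in place of $F_j$.

\begin{lemma}\label{filtered}
As $\kappa\to\infty$, uniformly for bounded $z,z',\tau,\tau'$ with $\kappa+\tau,\kappa+\tau'\in\Xi$,
\[
\E\big[X^b(z,\tau)X^b(z',\tau')^*\big]-\Gamma_x^b(z-z',\tau-\tau')\to0,\qquad\E\big[X^b(z,\tau)X^b(z',\tau')^\top\big]\to0.
\]
\end{lemma}

\begin{proof}
Primes refer to a second triple $(e',z',\tau')$. We have $\|v\|\lesssim h^{-d/2}$ and $\WF_h(v)\subset\{x\}\times\supp b$. Let $E=\frac12(1+h\tau)^2$. By Lemmas \ref{param} and \ref{most},
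\[
w:=\mathcal R_{\kappa+\tau}v=\frac{\ii h}2\mathcal I(E)\psi(P)v+O(h^\infty)\quad\text{in }L^2(B_{2R}).
\]
For any $q_1\in C_0^\infty(\Sigma)$ supported over $B_{2R}$, the quantity $h^{d-3}(\Op(q_1)w,w')$ therefore equals, up to $O(h^\infty)$,
\[
\frac{h^{d-1}}4\int_0^{T_0}\int_0^{T_0}e^{\ii(tE-t'E')/h}\big(\Op(q_1)\U(t)\psi(P)v,\U(t')\psi(P)v'\big)\dd t\dd t'.
\]
By Lemma \ref{egorov}, the integrand is negligible if $t'$ is near $0$ or $T_0$. Since the rays do not return to $x$, it is also negligible if $t-t'$ stays away from $0$. So we may insert $\vartheta(t-t')$, where $\vartheta$ has small support and equals one near $0$, and integrate in $s=t-t'$ over $\R$.

For small $s$, we may replace $P$ by $P_0=\frac12h^2H_0$ in $\U(s)\psi(P)v$, by Duhamel's formula. The integral in $s$ then gives
\[
v_1=\widehat\vartheta\big((P_0-E)/h\big)\psi(P_0)v,\qquad\|v_1\|\lesssim h^{(1-d)/2}.
\]
Egorov's theorem at time $t'$ now produces a total error $O(h^{d-1})\cdot h\|v_1\|\|v'\|=O(h^{1/2})$. The function $\psi(P_0)v'$ is concentrated within distance $O(h)$ of $x$. So we may freeze the space variable of $q_1\circ\Phi^{t'}$ at $x$, with an error of the same size. By Parseval's identity, we are left with
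\[
\frac1{4(2\pi)^d}\int_0^{T_0}\!\!\int e^{\ii t'(E-E')/h-\ii(z-z')\cdot\xi}\,q_1(\Phi^{t'}(x,\xi))\,b^2\psi(p)^2\,\frac1h\widehat\vartheta\Big(\frac{p-E}h\Big)\,e\cdot\pi e'\dd\xi\dd t'.
\]
Here $(E-E')/h-(\tau-\tau')\to0$, and $h^{-1}\widehat\vartheta((p-E)/h)\dd\xi$ tends to $2\pi c_j^d\dd\theta$ on each sphere $|\xi|=c_j$.

Choosing $q_1=1$ near the part of $\{p\in J\}$ over $\overline{B_R}$ shows that $h^{d-3}\|w\|_{L^2(B_R)}^2$ is bounded. Choosing $q_1=q$ and using \eqref{cov} proves the first limit.

The second limit involves $(\mathcal Cw,\overline{w'})$. The wave front set of $\overline{w'}$ is the reflection of that of $w'$ in $\xi$. It can meet that of $w$ over $D$ only if $\Phi^{t+t'}(x,\xi)=(x,-\xi')$ for some $\xi,\xi'\in\supp b$ and $t,t'>0$. This is excluded by regularity, so the term is negligible.
\end{proof}

\begin{theorem}\label{thmS}
In every medium and for every test, almost surely,
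\begin{equation}\label{speckle}
\frac1Q\int_Q^{2Q}e^{\ii\cL(I-\E I)}\dd\kappa\to\Lambda_\cL\quad\text{in }L^1(U)\text{ as }Q\to\infty.
\end{equation}
If $\Theta=0$, no centering and no removal of frequencies is needed: almost surely, $\frac1Q\int_Q^{2Q}e^{\ii\cL^0I}\dd\kappa\to\E e^{\ii Y_x}$ in $L^1(U)$.
\end{theorem}

\begin{proof}
Let $\supp\eta_i\subset[-\tau_0,\tau_0]$, and put
\[
\widetilde W(x,\kappa)=1+\sum_i\int_{-\tau_0}^{\tau_0}W(x+z_i/\kappa,\kappa+\tau)\dd\tau.
\]
By Lemma \ref{kato}, $[\widetilde W]_Q\lesssim1$. Let $\mathsf d(x,\kappa)$ be the bounded Lipschitz distance between the laws of $\cL(I-\E I)(x,\kappa)$ and $Y_x-\E Y_x$. We first show that $[\mathsf d]_Q\to0$.

Fix $x$ as in Lemma \ref{regular} with $T(x)<\infty$, and fix $\epsilon>0$. Consider the Gaussian vector
\[
\mathbf X=\big(1_\Xi(\kappa+\tau)X(x+z_i/\kappa,\kappa+\tau)\big)_i\quad\text{in }L^2(-\tau_0,\tau_0).
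\]
Then $\cL I=(M\mathbf X,\mathbf X)$, where $M$ is multiplication by the $\eta_i$. Define $\mathbf X^b$ in the same way from $X^b$.

Choose $b$ with $\sum_j\int|1-b(c_j\theta)|^2\dd\theta<\epsilon^2$. Lemma \ref{local}(b), \eqref{smooth} and Lemma \ref{opnorm} give $\sigma(\mathbf X-\mathbf X^b)\lesssim\epsilon$ for large $\kappa$. By \eqref{mean} and Lemma \ref{filtered}, $\E\|\mathbf X+\mathbf X^b\|^2\lesssim\widetilde W+T(x)$. So \eqref{gauss} yields
\[
\Var\big(\cL I-(M\mathbf X^b,\mathbf X^b)\big)=\Var\Re\big(M(\mathbf X-\mathbf X^b),\mathbf X+\mathbf X^b\big)\lesssim\epsilon^2\big(\widetilde W+T(x)\big).
\]
Thus the long rays affect the fluctuations only slightly, even when they contribute to the mean.

The measure of $[\kappa-\tau_0,\kappa+\tau_0]\setminus\Xi$ tends to zero. Hence, by Lemma \ref{filtered} and Wick's formula, the centered moments of $(M\mathbf X^b,\mathbf X^b)$ converge to those of the same quadratic form in a field with covariance $\Gamma_x^b$. Moreover, $\Gamma_x^b\to\Gamma_x$ uniformly as $\epsilon\to0$, because $T(x)<\infty$.

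It follows that $\mathsf d^2/\widetilde W\to0$ as $\kappa\to\infty$ for almost every $x$. By dominated convergence,
\[
[\mathsf d]_Q^2\leq[\mathsf d^2/\widetilde W]_Q\,[\widetilde W]_Q\to0.
\]
So the expectation of the left side of \eqref{speckle} converges to $\Lambda_\cL$ in $L^1(U)$.

Now regard $\mathbf X$ as a Gaussian vector in $L^2((Q,2Q)\times(-\tau_0,\tau_0))$. Applying \eqref{sigma} for each $\tau$ gives $\sigma(\mathbf X)\lesssim1$. The gradient of $\int_Q^{2Q}e^{\ii\cL(I-\E I)}\dd\kappa$ with respect to $\mathbf X$ has norm $O(\|\mathbf X\|)$. By \eqref{gauss},
\begin{equation}\label{conc}
\int_U\Var\Big(\frac1Q\int_Q^{2Q}e^{\ii\cL(I-\E I)}\dd\kappa\Big)\dd x\lesssim\frac{[\widetilde W]_Q}Q\lesssim\frac1Q.
\end{equation}
This proves \eqref{speckle} along $Q=n^2$, and hence for all $Q$, since the integrand is bounded.

Finally, let $\Theta=0$. The bound \eqref{conc} also holds for $e^{\ii\cL^0I}$. So it suffices to show that
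\begin{equation}\label{last}
\big[|\cL\E I-\E Y_x|\big]_Q\to0,\qquad\big[\E|\cL^0I-\cL I|\big]_Q\to0.
\end{equation}
By linearity we may assume that the test has one term, with $\eta\geq0$. Then $\cL I\geq0$, while $Y_x$ is arbitrarily small with positive probability. Consequently, $\cL\E I\leq\E Y_x-\epsilon$ forces $\mathsf d\geq c(x,\epsilon)>0$. As $[\mathsf d]_Q\to0$, we get $[(\E Y_x-\cL\E I)_+]_Q\to0$.

On the other hand, $\E Y_x=T(x)\int\eta$, and \eqref{onesided} gives $\limsup[\cL^0\E I]_Q\leq\int_U\E Y_x\dd x$. Since $\cL I\leq\cL^0I$, both limits in \eqref{last} follow.
\end{proof}

\subsection{Uniqueness}

Tildes refer to a second source of the same order in the same medium.

\begin{lemma}\label{phase}
Let $x\in U$ and $T(x),\widetilde T(x)<\infty$. If $\Lambda_\cL(x)=\widetilde\Lambda_\cL(x)$ for all tests, then there is $t_0\in\R$ such that
\begin{equation}\label{shift}
\widetilde F_1(x,\theta,t+t_0)=F_1(x,\theta,t)\quad\text{for all }\theta,t.
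\end{equation}
\end{lemma}

\begin{proof}
The numbers $\Lambda_\cL(x)$ determine the joint cumulant of $|Z_x(s_1)|^2,\dots,|Z_x(s_k)|^2$ for $k\geq2$. We use $k=2d+1$.

Write \eqref{Gamma} as $\Gamma_x(s)=\int e^{\ii s\cdot\zeta}\pi(\xi)\,\nu({\rm d}\zeta)$, where $\zeta=(\xi,t)$ and $\xi=-c_j\theta$. The finite measure $\nu$ is absolutely continuous on the cylinders $\{|\xi|=c_j\}\times\R$. It is carried by $\{\xi\cdot x>0\}$, since only inward rays meet $D$.

Let $\mathfrak n$ be the image of $\tr(\pi(\xi_1)\cdots\pi(\xi_k))\,\nu^{\otimes k}$ under the map which sends a closed polygon $(\zeta_1,\dots,\zeta_k)$ to its list of edges $(\zeta_i-\zeta_{i-1})_i$, with indices modulo $k$. This measure is invariant under cyclic shifts. By Wick's formula, the cumulant is the Fourier transform of $\frac1k\sum_\varsigma\varsigma_*\mathfrak n$, where $\varsigma$ runs over all permutations of the edges. So this sum is known.

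\emph{Step 1: undoing the symmetrization.} Let $\mathcal V$ be the set of edge lists whose spatial polygon spans $\R^d$ affinely and has a translate with all vertices in $\{|\xi|=c_1,\ \xi\cdot x>0\}$. Such a translate is unique. We claim that, up to null sets, the polygon reordered by $\varsigma$ belongs to $\mathcal V$ exactly when $\varsigma$ is a cyclic shift and $|\xi_i|=c_1$ for all $i$.

Fix $\varsigma$ and the radii $|\xi_i|$. Almost surely any $d$ spatial edges are linearly independent. Indeed, their determinant is analytic, and it is not identically zero because a sphere lies in no hyperplane. Suppose that the reordered polygon is inscribed in a sphere of radius $c_1$ for a set of configurations of positive measure.

Fix $i$. By Fubini's theorem we can freeze the other vertices and let $\xi_i$ vary in a set of positive surface measure. Only the two edges adjacent to $\xi_i$ change. Deleting them from the reordered polygon leaves two rigid chains with $2d-1$ edges in total. One chain has at least $d$ edges. Hold it fixed; it lies on exactly one sphere $S'$.

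The vertices of the other chain have the form $v\pm\xi_i$, with a common sign and with $v$ constant. Distinct spheres meet in a null set. Hence $|\xi_i|=c_1$, and every such $v$ is the center of $S'$. The other chain is therefore a single vertex, which means that the two edges are still adjacent.

Since this holds for each $i$, the permutation $\varsigma$ preserves or reverses the cyclic order. Reversal produces the vertices $-\xi_i$, which lie in the wrong hemisphere. This proves the claim.

\emph{Step 2: recovering $F_1$.} Restricting the known sum to $\mathcal V$ gives the part of $\mathfrak n$ with all $|\xi_i|=c_1$. There the $\xi_i$ are functions of the edges. The trace equals $1$ or $\prod_i\theta_i\cdot\theta_{i+1}$, which is nonzero almost everywhere, so we can divide by it. For bounded functions $b$ on $\Sp$, put
\[
\widehat F[b](\tau)=\int_{\Sp}\int_0^\infty b(\theta)e^{\ii\tau t}F_1(x,\theta,t)\dd t\dd\theta.
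\]
If $\sum_i\tau_i=0$, then $\sum_i\tau_it_i$ is a function of the edges. Hence all products $\prod_{i=1}^k\widehat F[b_i](\tau_i)$ with $\sum_i\tau_i=0$ are the same for the two sources.

In particular, $\widehat F[1](0)$ is the same for both. If it vanishes, there is nothing to prove. Otherwise, the ratio $r(\tau)$ of the two functions $\widehat F[1](\tau)$ is continuous near $0$ and satisfies
\[
r(0)=1,\qquad r(-\tau)=\overline{r(\tau)},\qquad r(\tau)r(\tau')r(-\tau-\tau')=1.
\]
Therefore $r(\tau)=e^{\ii t_0\tau}$ near $0$, for some real $t_0$. Taking $b_1=b$ and the other $b_i=1$, we see that for every $b$ the two functions $\widehat F[b]$ differ by this same factor near $0$.

These functions are holomorphic in the upper half-plane and continuous up to the real axis. So the identity extends to all real $\tau$, which gives \eqref{shift}.
\end{proof}

\begin{lemma}\label{geometry}
If for almost every $x\in U$ there is $t_0=t_0(x)$ such that \eqref{shift} holds, then $\phi=\widetilde\phi$.
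\end{lemma}

\begin{proof}
Distances and geodesics refer to $\mathfrak g_1$. By the Hopf--Rinow theorem, every point is joined to $x$ by a minimizing geodesic. So we may assume that $S=\supp\phi$ and $\widetilde S=\supp\widetilde\phi$ are nonempty, and it suffices to find one $x$ with $t_0(x)=0$.

Comparing the first times at which the two sides of \eqref{shift} become nonzero, we get
\[
t_0(x)=\dist(x,\widetilde S)-\dist(x,S).
\]
This function is continuous, so \eqref{shift} holds for all $x\in U$.

The pairs $(x,\theta)$ whose ray meets $\{\phi>0\}$ form a nonempty open set. For such a pair, $t_0(x)$ is the difference of the entry times of the ray into $\{\widetilde\phi>0\}$ and $\{\phi>0\}$. It does not change when $x$ slides along the ray. Hence $t_0$ is constant on some ball $U_0\subset U$. By symmetry, suppose that this constant is positive.

Let $x\in U_0$, and let $y\in S$ be a nearest point, at distance $\ell$. Take a minimizing geodesic from $x$ to $y$ and turn its direction at $y$ slightly. This gives a unit speed geodesic $\gamma$ with $\gamma(\ell)=y$ and $\gamma(0)\in U_0$.

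The point $y$ is a limit of points where $\phi>0$, and these are reached at time $\ell$ by geodesics close to $\gamma$. So \eqref{shift} implies $\gamma(\ell+t_0)\in\widetilde S$. The path from $x$ to $y$ and then along $\gamma$ to $\gamma(\ell+t_0)$ has length $\ell+t_0$ and has a corner at $y$. Therefore $\dist(x,\widetilde S)<\ell+t_0$, a contradiction.
\end{proof}

We can now prove the main uniqueness result. Let $\Omega$ be the unbounded component of $\R^d\setminus\overline D$.

\begin{theorem}\label{thmU}
Let the medium satisfy Assumption A, with $d\geq2$, and let $\mathcal O\subset\Omega\times(0,\infty)$ be open and nonempty. For each $m\in\R$ there is a map, depending only on the medium, $D$, $m$ and $\mathcal O$, with the following property. For every source satisfying Assumption B, it sends the phaseless data
\[
\{|u(x,\kappa)|:(x,\kappa)\in\mathcal O\}
\]
to $\phi$ almost surely. If $\phi\not\equiv0$, these data also determine $m$ almost surely.
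\end{theorem}

\begin{proof}
The function $|u|^2$ is real analytic on $\Omega\times(0,\infty)$, so the data determine it there. If $\phi\not\equiv0$, then $T>0$ by the Hopf--Rinow theorem. By Theorem \ref{thmG}, $m$ is then the only exponent in \eqref{AQ} for which $\int_V\A_Q$ stays bounded above and away from zero.

Fix a countable family of tests, with $z_i$ rational and $\eta_i$ in a set dense in $L^1(\R)$. Fix also a countable set $\mathcal F\subset C_0(D)$ which is dense in the uniform norm. For each strength $\phi$, let $\mathcal D_\phi$ be the set of functions $Y(x,\kappa)$ such that, for all these tests and all $\varphi\in\mathcal F$, along $Q=n^2$,
\begin{align}
&\big[\operatorname{sign}(\cL M_\varphi)\,\cL(Y-M_\phi)\big]_Q\to0,\label{D1}\\
&\frac1Q\int_Q^{2Q}e^{\ii\cL(Y-M_\phi)}\dd\kappa\to\Lambda_\cL\quad\text{in }L^1(U).\label{D2}
\end{align}
These conditions involve the source only through $\phi$.

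We first check that $I\in\mathcal D_\phi$ almost surely. By \eqref{mean}, $[|\cL(\E I-M_\phi)|]_Q\lesssim1/Q$. So \eqref{D2} follows from Theorem \ref{thmS}. For $Y=I$, the expression in \eqref{D1} has mean $O(1/Q)$. Its variance is $O(1/Q)$ by \eqref{gauss}, as in \eqref{conc}. The Borel--Cantelli lemma gives \eqref{D1}.

It remains to show that the sets $\mathcal D_\phi$ are pairwise disjoint, for then the required map sends $\mathcal D_\phi$ to $\phi$. Let $Y\in\mathcal D_\phi\cap\mathcal D_{\widetilde\phi}$ and $\varphi_0=\phi-\widetilde\phi$. Subtracting the two conditions \eqref{D1} gives $[\operatorname{sign}(\cL M_\varphi)\,\cL M_{\varphi_0}]_Q\to0$ for all $\varphi\in\mathcal F$. By \eqref{mean} and Lemma \ref{kato},
\[
\big[|\cL M_{\varphi_0}|\big]_Q\leq\big[\operatorname{sign}(\cL M_\varphi)\,\cL M_{\varphi_0}\big]_Q+C\|\varphi-\varphi_0\|_\infty.
\]
Hence $[|\cL M_{\varphi_0}|]_Q\to0$. The two conditions \eqref{D2} now show that $\Lambda_\cL=\widetilde\Lambda_\cL$ almost everywhere on $U$, for each test of the countable family. By continuity, for almost every $x$ this holds for all tests. Lemmas \ref{phase} and \ref{geometry} give $\phi=\widetilde\phi$.
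\end{proof}

\section{Conclusion}

The theorem of \cite{LHL} has two parts, a limit law and a uniqueness statement, and they behave differently in inhomogeneous media. The limit law holds far from the source precisely when no power is put into the trapped set. Uniqueness from the amplitude of one realization holds in every smooth medium, provided that the fluctuations of the intensity are used along with its mean.

Some questions are not settled here. Under trapping we prove convergence in $L^1$ and only for $|x|>R_1$. We do not know whether $\Theta=0$ implies convergence at almost every such point. The medium is assumed to be known. Finally, Theorem \ref{thmU} carries no stability estimate, and when $\mathcal O$ does not contain all high frequencies over a distant ball, it relies on analytic continuation.

\end{document}
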